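\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}

\usepackage{bm}

\newcommand{\x}{{\boldsymbol{x}}}
\newcommand{\z}{{\boldsymbol{z}}}
\newcommand{\w}{{\boldsymbol{w}}}
\newcommand{\bv}{{\boldsymbol{v}}}
\newcommand{\bphi}{{\boldsymbol{\phi}}}
\newcommand{\bzeta}{{\boldsymbol{\zeta}}}
\newcommand{\eps}{\epsilon}
\newcommand{\cF}{{\cal F}}
\newcommand{\tO}{\widetilde{O}}

\begin{document}

\title{Nearly optimal numbers of bits and evaluations for continuous black-box optimization with quantum annealing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A quantum annealer can optimize the acquisition function of a continuous black-box problem once the variables are encoded in bits.
Existing methods of this kind do not tell how many bits and evaluations a prescribed accuracy $\eps$ requires.
Here we determine the exponents of $\eps$ in both numbers for $d$-dimensional functions with smoothness $\beta$ and unknown interactions among at most $s$ variables.
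The method combines three elements:
1) A code that turns a piecewise polynomial model into a quadratic unconstrained binary optimization (QUBO) with $O(d^{\lceil s/2\rceil}\eps^{-s/2\beta}\log(1/\eps))$ bits.
2) A decoder that accepts every bit string and loses no more than its excess energy, for weights of any sign.
3) A batch selection rule that accounts for uncertainty through QUBOs of the same size.
Given a solver with energy error at most $\eps/16$, it finds an $\eps$-optimal point with $d^{s+1}\eps^{-2-s/\beta}$ noisy evaluations, up to logarithms.
We prove that no algorithm has a better exponent of $\eps$ in the evaluations, and that no code able to fit the function class has a better exponent in the bits, even with auxiliary bits and real couplings.
For pairwise interactions, the number of bits is at most about the square root of that needed by random subspace coding, and for $\beta>2$ it is polynomially smaller than that of one-hot and domain-wall encodings.
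\end{abstract}

\maketitle

\section{Introduction}

Consider a function $f(\x)$, $\x\in[0,1]^d$, that is accessible only through costly evaluations.
Black-box optimization searches for its maximum $f^*$ by fitting a model to the data and choosing new inputs that maximize an {\em acquisition function}~\cite{shahriari}.
For large $d$, this inner maximization is itself hard.
One remedy is to write it as a quadratic unconstrained binary optimization (QUBO) and pass it to a quantum annealer~\cite{kadowaki} or another Ising machine~\cite{kitai,koshikawa,review}.
Two resources then matter, the number of bits $m$ and the number of evaluations $T$.

Izawa et al.~\cite{izawa} brought this approach to continuous variables with an algorithm called CONBQA.
Each bit indicates whether $\x$ lies in a random rectangle of a low-dimensional subspace, and the model is linear in the bits with nonnegative weights.
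They showed that the exact optimum of their constrained acquisition problem can be decoded.
Convergence and the required number of bits were examined numerically, while uncertainty quantification, solver noise, and multiple suggestions were left open.
Later methods mostly use binary, one-hot, or domain-wall encodings~\cite{chancellor,seki,ogawa}, together with factorization machines or kernel models~\cite{endo,minamoto}.
Domain-wall encoding is known to use the fewest bits for arbitrary pairwise interactions of discrete variables~\cite{berwald}, and there are general recipes for approximating a given objective by a QUBO~\cite{gabor,nakada}.
To our knowledge, neither a regret bound nor the optimal number of bits has been established for continuous black-box optimization with an Ising machine.

In this paper, we give a method for which both resources can be bounded from above and below.
Let $f$ have smoothness $\beta$ and be a sum of terms in at most $s$ variables, so that $s$ plays the role of the subspace dimensionality of CONBQA.
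Let $\sigma_0^2\ge0$ be the noise variance, and put
\begin{equation}
M=(d\,\eps^{-1/\beta})^s .
\end{equation}
Suppose that the solver returns states within energy $\eps/16$ of the ground state.
We prove that, with probability at least $1-\delta$, our method returns $\hat\x$ with regret $f^*-f(\hat\x)\le\eps$ using
\begin{align}
m&=O\bigl(d^{\lceil s/2\rceil}\eps^{-s/2\beta}\log(1/\eps)\bigr), \label{eq:m}\\
T&=\tO\bigl(M(1+d\sigma_0^2/\eps^2)\bigr), \label{eq:T}
\end{align}
where the evaluations are made in $O(\log(1/\eps))$ batches.
For even $s$, Eq.~(\ref{eq:m}) reads $m=\tO(\sqrt M)$.
Conversely, every code that can fit all such functions to accuracy $\eps$ with couplings of $q$-bit precision has
\begin{equation}\label{eq:mlow}
m=\Omega\left(\sqrt{\frac{M}{\min\{q,\ d\log(1/\eps)\}}}\right),
\end{equation}
including the case $q=\infty$, and random subspace coding has $m=\Omega(M)$.
Every algorithm needs $T=\Omega(M\sigma_0^2/\eps^2)$.
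Table~\ref{tab:bits} compares the codes for $s=2$, the value used in Ref.~\cite{izawa}.

\begin{table}[b]
\caption{Number of bits needed to fit every function with pairwise interactions and smoothness $\beta$ to accuracy $\eps$. The entries are derived in Sec.~\ref{sec:bits}.}
\label{tab:bits}
\begin{tabular}{l|l}
\hline\hline
Code & Number of bits\\
\hline
Random subspace & $\Omega(d^2\eps^{-2/\beta}+d\,\eps^{-1})$\\
One-hot, domain-wall & $\Omega(d\,\eps^{-1})$\\
This work & $O(d\,\eps^{-1/\beta}\log(1/\eps))$\\
Any code, precision $q$ & $\Omega(d\,\eps^{-1/\beta}/\sqrt q)$\\
\hline\hline
\end{tabular}
\end{table}

Our code stores the model parameters in the couplings, whose number is quadratic in $m$.
To do so, it splits each basis function into two halves.
This idea is due to Anthony et al.~\cite{anthony}, who used it for exact quadratization of functions of binary variables.
We apply it to numerical registers holding local polynomials, which lets smoothness reduce the number of bits.
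The lower bounds of Refs.~\cite{anthony,berwald} count degrees of freedom and concern exact representation.
To allow an error $\eps$, we combine a packing argument in the style of Kolmogorov and Tikhomirov~\cite{kolmogorov} with a count of ground-state patterns.

On the statistical side, additive models are common in Bayesian optimization~\cite{kandasamy,rolland}, and optimal rates are known for smooth functions without structure~\cite{liu,singh} and for sums of univariate functions~\cite{cai}.
Our difficulty is that the annealer maximizes only functions that are linear in the $p$ features of the model, which excludes confidence bounds.
Thompson sampling meets this restriction~\cite{baptista,koshikawa}.
The closest work is that of Gopalan~\cite{gopalan}, who obtains cumulative regret $O(p\sqrt T)$ from an exact linear optimizer.
Our rule shares with his the frozen mean within a stage and the comparison of the estimation error with the sampled perturbation.
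Our accuracy criterion is essentially that of Wagenmaker et al.~\cite{wagenmaker}, whose efficient implementation requires separate observations of the individual terms.
We meet the criterion by screening the samples before evaluating them.
This gives Eq.~(\ref{eq:T}), which is linear in $p=\Theta(M)$, whereas the rate $p\sqrt T$ corresponds to $p^2/\eps^2$ evaluations.
All our results are theoretical, and no experiments are reported.

\section{Method}

\subsection{Problem Setting}

Fix an integer $1\le s\le d$ and a real number $\beta>0$, and put $j_0=\lceil\beta\rceil-1$.
A function has {\em order} $s$ if it is a sum of terms, each depending on at most $s$ coordinates.
The coordinate sets are unknown and may overlap arbitrarily.
The class $\cF$ consists of the $j_0$ times continuously differentiable functions of order $s$ with the following property.
On every segment in the cube with direction $\|\boldsymbol{\xi}\|_\infty=1$, the function $F(t)=f(\x+t\boldsymbol{\xi})$ satisfies
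\begin{equation}\label{eq:holder}
\begin{gathered}
|F^{(j)}(t)|\le1\quad(0\le j\le j_0),\\
|F^{(j_0)}(t)-F^{(j_0)}(t')|\le|t-t'|^{\beta-j_0}.
\end{gathered}
\end{equation}
Other bounds are reduced to this case by rescaling $f$, $\eps$, and the noise.
An evaluation returns $f(\x)$ plus independent centered Gaussian noise of variance $\sigma_0^2$.

We assume that $s$, $\beta$, and $\sigma_0$ are known, and that $0<\eps,\delta<1/2$.
Constants in $O$, $\Omega$, and $\Theta$ depend only on $s$ and $\beta$.
The symbol $\tO$ also hides powers of $\log(d(1+\sigma_0)/\eps\delta)$.
We use the constants
\begin{equation}
\begin{gathered}
r=\max\{1,j_0\},\qquad t_0=[1+(r+1)r^r]^{-1},\\
\Lambda=(s+1)(s/t_0)^s,\quad C_0=[4(r+1)(2r)^r]^s .
\end{gathered}
\end{equation}

\subsection{Split Polynomial Coding}\label{sec:code}

Each axis is divided into $K$ equal cells, where $K=4^k$ is the smallest power of four such that
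\begin{equation}
\rho:=(1+\Lambda)K^{-\beta}\le\eps/6 .
\end{equation}
A {\em position} is specified by cell indices $a_i\in\{0,\ldots,K-1\}$ and offsets $u_i\in[0,1]$, with $x_i=(a_i+u_i)/K$.
We denote it simply by $\x$, with the understanding that a point on a cell boundary carries its cell indices.
For each set $S$ of $s$ coordinates, each choice of cells $c_i$, and each choice of exponents $0\le e_i\le r$, define a feature
\begin{equation}\label{eq:feature}
\phi_j(\x)=\prod_{i\in S}I(a_i=c_i)\,u_i^{e_i},
\end{equation}
where $I$ is the indicator function.
There are $p=\binom ds[K(r+1)]^s=\Theta(M)$ features, all with values in $[0,1]$.
The model is $g_\w(\x)=\w\cdot\bphi(\x)$ with arbitrary $\w\in\mathbb{R}^p$.

Each $a_i$ is written in binary with $2k$ bits.
Each offset is written as $u_i=n_i/(2^B-1)$ with a $B$-bit integer $n_i$, where $B=1$ if $\beta\le2$ and $B=\lceil\beta\log_2K\rceil$ otherwise.
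These are the {\em position bits}, and $X$ denotes the set of positions that they describe.
The black box is evaluated at {\em nodes}, which are positions with all $u_i\in\{0,1/r,\ldots,1\}$.
The set $G$ of nodes has $[K(r+1)]^d$ elements, and $X=G$ if $\beta\le2$.

Next, we split every feature into two {\em halves}.
The indicators in Eq.~(\ref{eq:feature}) prescribe $2ks$ cell bits, which we list in the order of the coordinates.
The first half is the indicator for the first $ks$ of these bits, multiplied by $u_i^{e_i}$ for the first $\lceil s/2\rceil$ coordinates of $S$.
The second half is the indicator for the last $ks$ bits, multiplied by the remaining powers.
Each half involves only $\lceil s/2\rceil$ coordinates and one of $2^{ks}=K^{s/2}$ bit patterns.
Thus many features share the same half.

All halves are computed from the position bits by a circuit of two-input AND gates and negations.
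There are at most $2d^{\lceil s/2\rceil}$ choices of the coordinates and of the side, first or second.
For each choice, a binary tree of $O(K^{s/2})$ gates computes the indicators of all patterns.
Long multiplication computes the $O(1)$ integers $\prod n_i^{e_i}$ with $O(B^2)$ gates.
Every indicator is then multiplied with every digit of these integers, which takes $O(K^{s/2}B)$ gates.
We assign one auxiliary bit to each gate output, and write $\z\in\{0,1\}^m$ for all bits together.
Since $B=O(\log K)$ and $K=\Theta(\eps^{-1/\beta})$, the total is
\begin{equation}
m=O(d^{\lceil s/2\rceil}K^{s/2}B),
\end{equation}
which proves Eq.~(\ref{eq:m}).

A half of total degree $E$ is held in a register of $\max\{1,EB\}$ bits.
Its value is the integer in the register divided by $(2^B-1)^E$, which is an affine function of $\z$.
Let $h_j(\z)$ and $h'_j(\z)$ be these functions for the halves of $\phi_j$.
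A gate with inputs $y,y'$ and output $y''$ is enforced by Rosenberg's penalty~\cite{rosenberg},
\begin{equation}
yy'-2yy''-2y'y''+3y'',
\end{equation}
where a negated bit $z$ enters as $1-z$.
The penalty is zero if $y''=yy'$ and at least one otherwise.
With $\Pi(\z)$ denoting its sum over all gates, the QUBO for weights $\w$ is the minimization of
\begin{equation}\label{eq:qubo}
H_\w(\z)=-\sum_{j=1}^p w_jh_j(\z)h'_j(\z)+2^{rs}\|\w\|_1\Pi(\z).
\end{equation}
The decoder reads a position $\x(\z)\in X$ from the position bits.
We assume that the solver returns $\z$ with $H_\w(\z)\le\min H_\w+\eta$, where $\eta=\eps/16$.

\subsection{Black-Box Optimization}\label{sec:alg}

The optimization has $L=\lceil\log_2(16/\eps)\rceil$ rounds with tolerances $\eps_\ell=2^{4-\ell}$.
Note that $\eps/4<\eps_{L+1}\le\eps/2$, so $\eta\le\eps_\ell/4$ for all $\ell\le L+1$.
The other parameters are
\begin{equation}
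\begin{gathered}
b=\sqrt{2\ln(32|G|)},\qquad \sigma=\max\{\sigma_0,\eps/b\},\\
A=18\bigl(2+\sqrt{2\ln(L/\delta)}\bigr),\qquad \lambda=1/(C_0^2p).
\end{gathered}
\end{equation}
We write $\|\w\|_V^2=\w^\top V\w$.
Starting from $\hat\w=0$, round $\ell$ proceeds as follows.
\begin{enumerate}
\item Solve the QUBO for $\hat\w$ and decode the answer to $\hat\x$.
Open an empty batch, and set $V$ to $\lambda$ times the identity matrix.
\item Draw $\bzeta\sim{\cal N}(0,V^{-1})$.
Solve the QUBO for $\hat\w+A\bzeta$ and decode the answer to $\x$.
Find a node $\bv$ in the same cell with
\begin{equation}\label{eq:round}
|g_\bzeta(\bv)|\ge|g_\bzeta(\x)|/\Lambda,
\end{equation}
taking $\bv=\x$ if $\x$ is a node.
\item Accept the sample if
\begin{align}
g_{\hat\w+A\bzeta}(\x)&>g_{\hat\w}(\hat\x)+3\eps_\ell/2, \label{eq:test1}\\
|g_\bzeta(\bv)|&\le b\,\|\bphi(\bv)\|_{V^{-1}}. \label{eq:test2}
\end{align}
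In that case, append $\bv$ to the batch and add $\sigma^{-2}\bphi(\bv)\bphi(\bv)^\top$ to $V$.
\item Repeat steps 2 and 3 until $J_n=\lceil16\ln(4L(n+1)^2/\delta)\rceil$ samples in a row are rejected, where $n$ is the current batch size.
\item Evaluate the batch $\bv_1,\ldots,\bv_n$ to obtain $y_1,\ldots,y_n$, and replace $\hat\w$ by $\sigma^{-2}V^{-1}\sum_iy_i\bphi(\bv_i)$.
\end{enumerate}
After round $L$, step 1 is executed once more and $\hat\x$ is returned.
Rejected samples cost annealer calls but no evaluations.
Section~\ref{sec:dec} shows how the node in step 2 is found.

\section{Decodability}\label{sec:dec}

Every bit string is decoded to a point of the search space.
We first show that its energy also controls the quality of this point, namely
\begin{equation}\label{eq:dec}
\max_{\x\in X}g_\w(\x)-g_\w(\x(\z))\le H_\w(\z)-\min H_\w
\end{equation}
for all $\w$ and $\z$.
If $\Pi(\z)=0$, all gates are correct and $H_\w(\z)=-g_\w(\x(\z))$.
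Suppose instead that $\Pi(\z)\ge1$.
Whatever its content, a register of degree $E$ has a value between $0$ and $2^{EB}/(2^B-1)^E\le2^E$.
Hence both $h_j(\z)h'_j(\z)$ and $\phi_j(\x(\z))$ lie in $[0,2^{rs}]$.
The first term of Eq.~(\ref{eq:qubo}) therefore differs from $-g_\w(\x(\z))$ by at most $2^{rs}\|\w\|_1$, and the penalty makes up for it.
In both cases, $H_\w(\z)\ge-g_\w(\x(\z))$.
Each position in $X$ has a string with $\Pi=0$, so $\min H_\w=-\max_Xg_\w$, and Eq.~(\ref{eq:dec}) follows.
In particular, each solver call maximizes $g_\w$ over $X$ up to $\eta$.

Next, we prove that for every model function $g$ and every position $\x$, a node $\bv$ of the same cell with $|g(\bv)|\ge|g(\x)|/\Lambda$ can be found in time polynomial in $p$.
The point is that $\Lambda$ does not depend on $d$.
The argument is a variant of the dimension-free discretization of Becker et al.~\cite{becker}.
Let
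\begin{equation}
l_\nu(u)=\prod_{\nu'\ne\nu}\frac{ru-\nu'}{\nu-\nu'},\qquad \nu,\nu'\in\{0,\ldots,r\},
\end{equation}
be the Lagrange polynomials.
They sum to one and satisfy $|l_\nu|\le r^r$ on $[0,1]$.
In coordinate $i$, give the offset $\nu/r$ the weight
\begin{equation}
\pi_{i,t}(\nu)=\frac{1-t}{r+1}+t\,l_\nu(u_i).
\end{equation}
These weights sum to one for every $t$ and are nonnegative for $0\le t\le t_0$.
Let $\mu(t)$ be the sum of $g$ over the nodes of the cell, weighted by $\prod_i\pi_{i,t}(\nu_i)$.
Each feature involves $s$ coordinates, so $\mu$ is a polynomial of degree at most $s$ and can be computed feature by feature.
Interpolation is exact for $g$, so $\mu(1)=g(\x)$.

Now extrapolate $\mu$ to $t=1$ from the points $0,t_0/s,\ldots,t_0$.
Each of the $s+1$ Lagrange coefficients is at most $(s/t_0)^s$ in absolute value.
Thus $|\mu(t)|\ge|g(\x)|/\Lambda$ at one of these points.
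There, $\mu(t)$ is the mean of $g$ under a product probability distribution.
Fix the coordinates one by one, each time choosing the offset with the largest absolute conditional mean.
This quantity never decreases, and the process ends at the required node.

\section{Performance Guarantees}

\subsection{Resolution}

We show that every $f\in\cF$ has a model $g^*=g_{\w^*}$ such that
\begin{equation}\label{eq:approx}
g^*=f\ \text{on }G,\quad |g^*-f|\le\rho,\quad \lambda\|\w^*\|_2^2\le1 .
\end{equation}
For a coordinate set $U$, let $\x^U$ be $\x$ with the coordinates outside $U$ set to zero.
By inclusion and exclusion, $f=\sum_Uf_U$ with
\begin{equation}\label{eq:anchor}
f_U(\x)=\sum_{U'\subseteq U}(-1)^{|U\setminus U'|}f(\x^{U'}).
\end{equation}
If $|U|>s$, every term of $f$ ignores some coordinate of $U$, so its contributions cancel in pairs and $f_U=0$.
Assign each remaining $U$ to a set $S\supseteq U$ of size $s$.
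Then $f$ is a sum of one function for each $S$, bounded by $4^s$.

Let $g^*$ be the Lagrange interpolant of $f$ at the nodes of each cell.
The interpolant of the function belonging to $S$ is a combination of the features belonging to $S$.
The coefficients of $l_\nu$ are at most $(2r)^r$ in absolute value, so $|w^*_j|\le C_0$.
This gives the first and third parts of Eq.~(\ref{eq:approx}).

For the second part, fix a cell and let $P$ be the Taylor polynomial of $f$ of degree $j_0$ at its center.
Equation~(\ref{eq:holder}) gives $|f-P|\le K^{-\beta}$ on the cell.
Since $P$ is the sum of the Taylor polynomials of the $f_U$, it has order $s$ and coincides with a model function on the cell.
At the nodes, $|g^*-P|=|f-P|\le K^{-\beta}$.
By Sec.~\ref{sec:dec}, $|g^*-P|\le\Lambda K^{-\beta}$ on the whole cell, and hence $|g^*-f|\le\rho$.

The restriction to $X$ also costs at most $\rho$, that is, $\max_Xf\ge f^*-\rho$.
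For $\beta>2$, this holds because $f$ is 1-Lipschitz and the spacing of $X$ is at most $K^{-\beta}$.
For $\beta\le2$, the function $g^*$ is multilinear on each cell and attains its maximum at a node, where it equals $f$.
Define the gap $\Delta(\x)=\max_Xg^*-g^*(\x)$.
Since $3\rho\le\eps/2$, we obtain
\begin{equation}\label{eq:gap}
f^*-f(\x)\le\Delta(\x)+\eps/2\qquad(\x\in X).
\end{equation}
Note also that $|g^*|\le2$, so $0\le\Delta\le4$ on $X$.

\subsection{Regret}

We now prove the regret guarantee and Eq.~(\ref{eq:T}).
Put $D_\ell(\x)=\Delta(\x)+\eps_\ell$.
We claim that, with probability at least $1-\delta$, the estimate at the beginning of round $\ell$ satisfies
\begin{equation}\label{eq:inv}
|g_{\hat\w}(\x)-g^*(\x)|\le D_\ell(\x)/4\qquad(\x\in X)
\end{equation}
for every $\ell\le L+1$.
For $\ell=1$, it holds because $\hat\w=0$ and $\eps_1=8$.
Condition on a history for which it holds in round $\ell$.
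We bound the size of the batch, and then show that Eq.~(\ref{eq:inv}) fails for $\ell+1$ with probability at most $\delta/L$.

By Eqs.~(\ref{eq:dec}) and (\ref{eq:inv}), the value $g_{\hat\w}(\hat\x)-\max_Xg^*$ lies in $[-\eps_\ell/2,\eps_\ell/4]$.
Using Eq.~(\ref{eq:inv}) again, we have for all $\x\in X$
\begin{equation}\label{eq:sandwich}
\begin{aligned}
g_{\hat\w}(\hat\x)-g_{\hat\w}(\x)&\ge\tfrac34\Delta(\x)-\tfrac34\eps_\ell,\\
g_{\hat\w}(\hat\x)-g_{\hat\w}(\x)&\le\tfrac54\Delta(\x)+\tfrac12\eps_\ell .
\end{aligned}
\end{equation}
Three consequences follow.
First, the choice $\x=\hat\x$ gives $\Delta(\hat\x)\le\eps_\ell$.
Second, a sample that passes Eq.~(\ref{eq:test1}) satisfies
\begin{equation}\label{eq:pass}
A\,g_\bzeta(\x)>\tfrac34D_\ell(\x).
\end{equation}
Third, if a sample fails Eq.~(\ref{eq:test1}), then Eq.~(\ref{eq:dec}) gives $g_{\hat\w+A\bzeta}\le g_{\hat\w}(\hat\x)+7\eps_\ell/4$ on all of $X$.
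Therefore
\begin{equation}\label{eq:fail}
g_\bzeta\le\kappa D_\ell\ \text{on }X,\qquad \kappa:=9/(4A).
\end{equation}

Let us count the accepted samples.
Denote their decoded positions by $\x_i$, and put $\Gamma=(4A\Lambda b\sigma/3)^2$.
By Eqs.~(\ref{eq:round}), (\ref{eq:test2}), and (\ref{eq:pass}), the $i$th acceptance multiplies $\det V$ by
\begin{equation}
1+\sigma^{-2}\|\bphi(\bv_i)\|_{V^{-1}}^2\ge1+D_\ell(\x_i)^2/\Gamma .
\end{equation}
We use the standard determinant argument~\cite{lattimore}.
Since $\|\bphi\|_2^2\le p$, the mean eigenvalue of $V/\lambda$ after $n$ acceptances is at most $1+cn$, where $c=1/(\lambda\sigma^2)$.
Hence $\det(V/\lambda)\le(1+cn)^p$.
With $\ln(1+y)\ge\min\{1,y\}/2$, this yields
\begin{equation}\label{eq:pot}
\sum_{i=1}^n\min\{1,D_\ell(\x_i)^2/\Gamma\}\le2p\ln(1+cn).
\end{equation}
As $D_\ell\ge\eps_\ell$, we get $n\le\alpha\ln(1+cn)$ with $\alpha=2p(1+\Gamma/\eps_\ell^2)$.
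The inequality $\ln(1+y)\le\sqrt y$ gives $n\le c\alpha^2$.
Thus the round terminates, $\ln(1+cn)=\tO(1)$, and $n=\tO(\alpha)$.
Since $\Gamma=\tO(d\sigma_0^2+\eps^2)$, the sum of these bounds over the $L$ rounds is Eq.~(\ref{eq:T}).
A round makes at most $1+(n+1)J_n$ solver calls, so their total obeys the same bound.

It remains to show that the batch is informative enough.
Call $V$ {\em sufficient} if $\bzeta\sim{\cal N}(0,V^{-1})$ satisfies Eq.~(\ref{eq:fail}) with probability at least $7/8$.
The probability that Eq.~(\ref{eq:test2}) is violated at any node is at most $2|G|e^{-b^2/2}=1/16$.
If $V$ is not sufficient, each new sample is therefore accepted with probability at least $1/8-1/16=1/16$, whichever admissible state the solver returns.
The probability that the round stops at such a $V$ is at most
\begin{equation}
\sum_{n\ge0}e^{-J_n/16}\le\sum_{n\ge0}\frac{\delta}{4L(n+1)^2}<\frac{\delta}{2L}.
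\end{equation}

Suppose that the final $V$ is sufficient, and define the seminorm $\Phi(\w)=\max_X|g_\w|/D_\ell$.
By symmetry, a fresh $\bzeta\sim{\cal N}(0,V^{-1})$ has $\Phi(\bzeta)\le\kappa$ with probability at least $3/4$.
The variable $g_\bzeta(\x)$ is a centered Gaussian, and it stays within one standard deviation with probability less than $3/4$.
Its standard deviation $\|\bphi(\x)\|_{V^{-1}}$ is thus at most $\kappa D_\ell(\x)$.
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:lip}
\Phi(\w)\le\kappa\|\w\|_V\quad\text{for all }\w .
\end{equation}
A $\kappa$-Lipschitz function of a standard Gaussian vector exceeds its median by more than $\kappa\gamma$ with probability at most $e^{-\gamma^2/2}/2$~\cite{ledoux}.
Taking $\gamma=\sqrt{2\ln(L/\delta)}$, we obtain
\begin{equation}\label{eq:conc}
\Pr[\Phi(\bzeta)>\kappa(1+\gamma)]\le\delta/(2L).
\end{equation}

The batch is chosen before any of its outcomes is seen, and $f=g^*$ at the nodes.
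Conditionally on the batch, the new estimate therefore satisfies
\begin{equation}
\hat\w-\w^*=\bzeta'-\lambda V^{-1}\w^*,
\end{equation}
where $\bzeta'$ is a centered Gaussian with covariance $(\sigma_0/\sigma)^2(V^{-1}-\lambda V^{-2})\preceq V^{-1}$.
By Anderson's inequality~\cite{anderson}, decreasing the covariance of a centered Gaussian cannot decrease the probability of a symmetric convex set.
Hence Eq.~(\ref{eq:conc}) also holds for $\bzeta'$.
Moreover, $\|\lambda V^{-1}\w^*\|_V\le\sqrt\lambda\|\w^*\|_2\le1$.
With Eq.~(\ref{eq:lip}), we find
\begin{equation}
\Phi(\hat\w-\w^*)\le\kappa(2+\gamma)=1/8
\end{equation}
except with probability $\delta/(2L)$.
Since $D_\ell/8\le D_{\ell+1}/4$, the induction is complete.
The returned point has $\Delta(\hat\x)\le\eps_{L+1}\le\eps/2$, and Eq.~(\ref{eq:gap}) gives $f^*-f(\hat\x)\le\eps$.

The guarantee extends to an annealer that samples from the Gibbs distribution at temperature $\tau$.
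Its excess energy is larger than $\eta$ with probability at most $2^me^{-\eta/\tau}$.
Until this first happens, the run coincides with one that obeys our assumption.
If $n_{\rm c}$ is the above bound on the number of calls, the condition $\tau\le\eta/(m\ln2+\ln(n_{\rm c}/\delta))$ therefore ensures success with probability at least $1-2\delta$.

For $\beta\le2$, the proof also bounds the cumulative regret $R_T$, which is the sum of $f^*-f$ over $T$ evaluated points.
We stop the algorithm when the budget $T$ is exhausted, and spend any remaining budget at $\hat\x$.
Here $\bv_i=\x_i$.
Every $D\in[\eps_\ell,12]$ satisfies $D\le(12+\Gamma/\eps_\ell)\min\{1,D^2/\Gamma\}$.
Equations~(\ref{eq:gap}) and (\ref{eq:pot}) then give, with probability at least $1-\delta$,
\begin{equation}
R_T\le\eps T+\tO\bigl(M(1+d\sigma_0^2/\eps)\bigr).
\end{equation}
For $\sigma_0=1$, choose $\eps=(d^{s+1}/T)^{\beta/(2\beta+s)}$ and $\delta=1/T$.
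We obtain
\begin{equation}\label{eq:cum}
\mathbb{E}R_T=\tO\Bigl(d^{\frac{(s+1)\beta}{2\beta+s}}\,T^{\frac{\beta+s}{2\beta+s}}\Bigr),
\end{equation}
which holds trivially if this $\eps$ is $1/2$ or more.
For $s=\beta=2$, the growth is $T^{2/3}$.
In comparison, balancing the discretization error against the rate $p\sqrt T$ of Ref.~\cite{gopalan} gives $T^{3/4}$.

\subsection{Necessary Number of Bits}\label{sec:bits}

To compare with all possible encodings, we define a {\em code} as any assignment of nonempty sets $Z(\x)\subseteq\{0,1\}^m$ to the points of the cube, fixed independently of $f$.
A QUBO $H$, including a constant term, defines the surrogate
\begin{equation}
g_H(\x)=-\min_{\z\in Z(\x)}H(\z).
\end{equation}
The minimum allows for auxiliary bits of any kind.
The code is {\em faithful} if every $f\in\cF$ has an $H$ with $|g_H-f|\le\eps$ everywhere.
It has precision $q$ if the coefficients can be taken from a fixed set of $2^q$ numbers.

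Our code with $B=\lceil\beta\log_2K\rceil$ is faithful for every $\beta$ and obeys Eq.~(\ref{eq:m}).
To see this, let $Z(\x)$ consist of the strings that decode to a fixed nearest position $\x'\in X$.
Then $H_{\w^*}$ has the surrogate value $g^*(\x')$, which is within $\rho+K^{-\beta}\le\eps/3$ of $f(\x)$.
A QUBO has $Q=1+m(m+1)/2$ coefficients, and those of $H_{\w^*}$ are bounded by a polynomial in $d/\eps$.
Rounding them to multiples of $\eps/Q$ changes each energy by at most $\eps/2$.
Thus $q=O(\log(d/\eps))$ suffices.

We now prove Eq.~(\ref{eq:mlow}) for all faithful codes, when $\eps$ is below a constant depending on $s$ and $\beta$.
The first step is to find a high-dimensional ball inside $\cF$.
Fix a smooth $\psi$ supported in $(0,1)$ with $|\psi|\le1$, $\psi(1/3)=1$, and $\psi(2/3)=-1$.
Choose $s$ disjoint blocks of $d'=\lfloor d/s\rfloor$ coordinates and a positive integer $K_0$.
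Let $\Psi_j(\x)$ be the $d'\times K_0$ matrix with entries $\psi(K_0x_i-a)$, where $i$ is in block $j$ and $a=0,\ldots,K_0-1$.
Let ${\cal E}$ be the space of functions
\begin{equation}
f(\x)=W(\Psi_1(\x),\ldots,\Psi_s(\x))
\end{equation}
with $W$ an $s$-linear form.
These functions have order $s$.

Measure a matrix by the largest $\ell_1$ norm of its rows.
Each row of $\Psi_j$ has at most one nonzero entry, so $\Psi_j$ lies in the unit ball.
The extreme points of this ball have a single entry $\pm1$ in each row.
All $s$-tuples of extreme points are attained on the set $Y$ of the $(2K_0)^d$ points whose coordinates have the form $(a+1/3)/K_0$ or $(a+2/3)/K_0$.
Consequently, $\|f\|_\infty$ equals both $\max_Y|f|$ and the operator norm of $W$, and ${\cal E}$ has dimension $N=(d'K_0)^s$.

Along a segment, the $n$th derivative of $\Psi_j$ has norm at most $K_0^n\|\psi^{(n)}\|_\infty$.
The product rule gives $|F^{(n)}|\le C_1K_0^n\|f\|_\infty$ for $n\le j_0+1$, where $C_1$ depends only on $s$ and $\beta$.
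The increment of $F^{(j_0)}$ between $t$ and $t'$ is then at most
\begin{multline}
C_1\|f\|_\infty K_0^{j_0}\min\{2,K_0|t-t'|\}\\
\le2C_1\|f\|_\infty K_0^\beta|t-t'|^{\beta-j_0}.
\end{multline}
With $K_0=\lfloor(16C_1\eps)^{-1/\beta}\rfloor$, the ball of radius $8\eps$ in ${\cal E}$ is contained in $\cF$.
For small $\eps$, we have $K_0\ge16$ and $N=\Theta(M)$.

Take a maximal subset of this ball with mutual distances larger than $4\eps$, and call its members {\em targets}.
Balls of radius $4\eps$ around the targets cover the large ball, so there are at least $2^N$ targets by comparison of volumes.
Different targets need different QUBOs.
Hence $qQ\ge N$, which is the first half of Eq.~(\ref{eq:mlow}).

For real coefficients, choose a QUBO for each target.
Perturb it so that all strings have different energies and no energy changes by more than $\eps/2$.
On $Y$, the resulting surrogates are bounded by $10\eps$ and have mutual distances larger than $\eps$.
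Let $\z_\x$ be the unique minimizer in $Z(\x)$, and call $(\z_\x)_{\x\in Y}$ the {\em pattern} of the QUBO.
Write $\chi(\z)\in\{0,1\}^Q$ for the vector of monomials of degree at most two, so that $H(\z)$ is linear in $\chi(\z)$.

The key observation is that the integer vector $\sum_{\x\in Y}\chi(\z_\x)$ determines the pattern.
Indeed, suppose that $H$ and $H'$ have patterns $(\z_\x)$ and $(\z'_\x)$ with the same vector.
Then $\sum_\x H(\z'_\x)=\sum_\x H(\z_\x)$.
Since $H(\z'_\x)\ge H(\z_\x)$ for each $\x$, equality holds term by term, and uniqueness gives $\z'_\x=\z_\x$.
Thus there are at most $(|Y|+1)^Q$ patterns.

For a fixed pattern, the surrogate on $Y$ is linear in the coefficients and lies in a space of dimension at most $Q$.
By comparison of volumes, a ball of radius $10\eps$ in this space contains at most $21^Q$ points with mutual distances larger than $\eps$.
We conclude that
\begin{equation}
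2^N\le\bigl[21\bigl((2K_0)^d+1\bigr)\bigr]^Q ,
\end{equation}
which completes the proof of Eq.~(\ref{eq:mlow}).
The exponent of $\eps$ in Eq.~(\ref{eq:m}) is therefore optimal for all $s$ and $\beta$.
For even $s$ and logarithmic precision, the exponent of $d$ is optimal as well.

The same count applies to random subspace coding, whatever the rectangles are.
Its surrogates lie in a single space of dimension at most $m+1$, so $2^N\le21^{m+1}$ and $m=\Omega(M)$.
Drawing a code at random does not evade these bounds.
If each target can be fitted with probability at least $1/2$, then some realization fits half of the targets, and $N$ is merely replaced by $N-1$.

The remaining entries of Table~\ref{tab:bits} follow from $f(\x)=x_i$.
A piecewise constant surrogate needs at least $1/(2\eps)-1$ breakpoints on axis $i$ to fit this function.
A rectangle supplies at most $2s$ breakpoints, and a one-hot or domain-wall bit supplies at most one.
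All three codes thus need $\Omega(d/\eps)$ bits.

A fixed grid is costly even if it is only required to contain an $\eps$-optimal point.
With $n$ levels on axis $i$, some $x_0\in[0,1]$ is at distance at least $1/(2n)$ from all of them.
The function $-(x_i-x_0)^2/2\in\cF$ then forces $n\ge(8\eps)^{-1/2}$.
One-hot and domain-wall encodings hence need $\Omega(d\,\eps^{-1/2})$ bits under this weaker requirement, and for $s=2$ our code is smaller by a power of $\eps$ whenever $\beta>2$.
For $s=2$ and $\beta\le2$, these encodings could describe $X$ with the same order of bits as ours, and the gain over them lies in the regret guarantee.

\subsection{Necessary Number of Evaluations}

Finally, consider any algorithm that makes at most $T$ evaluations and returns an $\eps$-optimal point with probability at least $1/2$ for every $f\in\cF$.
We prove that $T\ge N\sigma_0^2/(16\eps^2)$, with $\eps$ small and $N=\Theta(M)$ as above.
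Draw extreme points $E_1,\ldots,E_s$ of the matrix ball independently and uniformly, and set
\begin{equation}
f_E(\x)=2\eps\prod_{j=1}^s\frac{\langle E_j,\Psi_j(\x)\rangle}{d'},
\end{equation}
where the bracket is the entrywise inner product.
Both the norm and the maximum of $f_E$ equal $2\eps$, so $f_E\in\cF$.
The rows of $E_j$ contribute independent centered terms of variance at most $1/K_0$.
Hence $\mathbb{E}_Ef_E(\x)^2\le4\eps^2/N$ for every $\x$.

Let $P_E$ and $P_0$ be the laws of the run for $f=f_E$ and $f=0$, with $\sigma_0>0$.
Success for $f_E$ means $f_E(\hat\x)\ge\eps$.
Under $P_0$, the run is independent of $E$, and Chebyshev's inequality bounds the average probability of this event by $4/N\le1/4$.
By the chain rule, the relative entropy of $P_0$ with respect to $P_E$ is the $P_0$-mean of $\sum_tf_E(\x_t)^2/(2\sigma_0^2)$, summed over the evaluated points.
Its average over $E$ is at most $2T\eps^2/(N\sigma_0^2)$.
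Pinsker's and Jensen's inequalities give
\begin{equation}
\frac12\le\frac14+\sqrt{\frac{T\eps^2}{N\sigma_0^2}},
\end{equation}
which is the claimed bound.
At a fixed positive noise level, Eq.~(\ref{eq:T}) is thus optimal up to a factor $d$ and logarithms.
An algorithm with $\mathbb{E}R_T\le\eps T/2$ succeeds with probability at least $1/2$ by returning a random evaluated point.
Hence the exponent of $T$ in Eq.~(\ref{eq:cum}) is also optimal.

Without noise, the classical argument applies.
Pick one coordinate $i_j$ from each block.
The $K_0^s$ functions $2\eps\prod_j\psi(K_0x_{i_j}-a_j)$ belong to $\cF$ and have disjoint supports.
A run that observes only zeros meets at most $T+1$ supports, including its output, and it fails for all other functions of this family.
Thus $T+1\ge K_0^s/2=\Omega(\eps^{-s/\beta})$, which again matches the exponent of $\eps$ in Eq.~(\ref{eq:T}).

\section{Conclusion}

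We have constructed a QUBO-based optimizer for continuous black-box functions whose numbers of bits and evaluations both have the optimal exponent in the accuracy.
For even interaction order, a model with $M$ parameters needs only about $\sqrt M$ bits.
Decoding requires neither nonnegative weights nor an exact ground state.
The selection rule incorporates uncertainty, tolerates bounded solver error, and proposes many points at once, which addresses the three issues left open in Ref.~\cite{izawa}.

Several questions remain.
First, the dependence on $d$ is not fully settled.
The bounds on noisy evaluations differ by a factor $d$, and the noiseless lower bound does not grow with $d$.
The bounds on bits lose a factor $\sqrt d$ for odd $s$ and another for unlimited precision.
Second, the optimal cumulative regret is obtained only for $\beta\le2$.
Third, the lower bound on bits concerns fixed codes that fit the whole function.
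It does not cover schemes that change the code during the run or move part of the search to a classical computer.

Our guarantees also assume that the solver reaches low energy.
This task is NP-hard in general, and we make no claim about annealing time.
The gate penalties are large, the constants are not optimized, and $m$ counts logical bits before embedding in a hardware graph.
Experiments will be needed to find the accuracy at which the asymptotic saving becomes a practical one.

\begin{thebibliography}{99}

\bibitem{shahriari}
B. Shahriari, K. Swersky, Z. Wang, R. P. Adams, and N. de Freitas, Proc. IEEE {\bf 104}, 148 (2016).

\bibitem{kadowaki}
T. Kadowaki and H. Nishimori, Phys. Rev. E {\bf 58}, 5355 (1998).

\bibitem{kitai}
K. Kitai et al., Phys. Rev. Research {\bf 2}, 013319 (2020).

\bibitem{koshikawa}
A. S. Koshikawa, M. Ohzeki, T. Kadowaki, and K. Tanaka, J. Phys. Soc. Jpn. {\bf 90}, 064001 (2021).

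\bibitem{review}
R. Tamura et al., Black-box optimization using factorization and Ising machines, Appl. Phys. Rev. {\bf 13}, 021307 (2026).

\bibitem{izawa}
S. Izawa, K. Kitai, S. Tanaka, R. Tamura, and K. Tsuda, Continuous black-box optimization with quantum annealing and random subspace coding, arXiv:2104.14778.

\bibitem{chancellor}
N. Chancellor, Quantum Sci. Technol. {\bf 4}, 045004 (2019).

\bibitem{seki}
Y. Seki, R. Tamura, and S. Tanaka, arXiv:2209.01016.

\bibitem{ogawa}
R. Ogawa, M. Nakano, Y. Seki, and S. Tanaka, arXiv:2606.23188.

\bibitem{endo}
K. Endo and K. Z. Takahashi, Phys. Rev. Research {\bf 7}, 013149 (2025).

\bibitem{minamoto}
Y. Minamoto and Y. Sakamoto, arXiv:2501.04225.

\bibitem{berwald}
J. Berwald, N. Chancellor, and R. Dridi, Understanding domain-wall encoding theoretically and experimentally, arXiv:2108.12004.

\bibitem{gabor}
T. Gabor, M. Lingsch Rosenfeld, S. Feld, and C. Linnhoff-Popien, arXiv:2204.11035.

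\bibitem{nakada}
H. Nakada and S. Tanaka, arXiv:2506.08448.

\bibitem{anthony}
M. Anthony, E. Boros, Y. Crama, and A. Gruber, Quadratic reformulations of nonlinear binary optimization problems, Math. Program. {\bf 162}, 115 (2017).

\bibitem{kolmogorov}
A. N. Kolmogorov and V. M. Tikhomirov, Uspekhi Mat. Nauk {\bf 14}(2), 3 (1959).

\bibitem{kandasamy}
K. Kandasamy, J. Schneider, and B. P\'oczos, arXiv:1503.01673.

\bibitem{rolland}
P. Rolland, J. Scarlett, I. Bogunovic, and V. Cevher, arXiv:1802.07028.

\bibitem{liu}
Y. Liu, Y. Wang, and A. Singh, arXiv:2012.06076.

\bibitem{singh}
S. Singh, arXiv:2010.08007.

\bibitem{cai}
T. T. Cai and H. Pu, Ann. Statist. {\bf 50}, 2179 (2022).

\bibitem{baptista}
R. Baptista and M. Poloczek, Bayesian optimization of combinatorial structures, in {\em Proceedings of ICML} (2018).

\bibitem{gopalan}
A. Gopalan, Efficient randomized sampling for linear bandits with optimal minimax regret, arXiv:2612.40460.

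\bibitem{wagenmaker}
A. Wagenmaker, J. Katz-Samuels, and K. Jamieson, Experimental design for regret minimization in linear bandits, arXiv:2011.00576.

\bibitem{rosenberg}
I. G. Rosenberg, Cahiers Centre \'Etudes Rech. Op\'er. {\bf 17}, 71 (1975).

\bibitem{becker}
L. Becker, O. Klein, J. Slote, A. Volberg, and H. Zhang, Dimension-free discretizations of the uniform norm by small product sets, Invent. Math. {\bf 239}, 469 (2025).

\bibitem{lattimore}
T. Lattimore and C. Szepesv\'ari, {\em Bandit Algorithms} (Cambridge University Press, 2020).

\bibitem{ledoux}
M. Ledoux, {\em The Concentration of Measure Phenomenon} (American Mathematical Society, 2001).

\bibitem{anderson}
T. W. Anderson, Proc. Amer. Math. Soc. {\bf 6}, 170 (1955).

\end{thebibliography}

\end{document}
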